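\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bb}{\mathbf{b}}

\title{Near-Optimal Strategyproof Mechanisms for Competitive Influence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A social networking platform chooses seed nodes for competing advertisers, each of whom
reports how many seeds it can afford. The platform wants high total influence, and no
advertiser should profit from understating its budget. Borodin, Braverman, Lucier and Oren
gave a strategyproof $2$-approximation for two advertisers, and asked whether a constant
factor is possible for more.

We improve the two-player ratio to $1.612$. This is within $2\%$ of
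$\frac{e}{e-1}\approx1.582$, the best ratio for polynomial-time algorithms that ignore
incentives. We also show that the gap cannot be closed: every strategyproof mechanism that
makes polynomially many value queries has ratio bounded away from $\frac{e}{e-1}$. For every
fixed number of players we give a polynomial-time strategyproof mechanism with ratio below
$3.17$, without further assumptions on the spread process. If demands may be left unfilled,
we obtain ratio $3+2\sqrt2$ in time that is also polynomial in the number of players.
\end{abstract}

\section{Introduction}

In word-of-mouth advertising, a firm recruits a few early adopters and relies on their
recommendations to reach everyone else. The owner of a social network is well placed to
choose these adopters for its clients. When the clients are rivals, however, a seed given
to one may take customers from another. A firm that buys more seeds may then cause its
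rivals' seeds to be moved, and end up with fewer customers than before. A platform that
behaves in this way encourages its clients to spend less.

Borodin, Braverman, Lucier and Oren~\cite{BBLO} formulated this as a problem of mechanism
design without money. Total influence is submodular, each player is helped by its own seeds
and hurt by those of others, and only the budgets are private. Their main theorem is a
polynomial-time strategyproof $2$-approximation for two players. Without incentives, the
optimal ratio for polynomially many value queries is $\frac{e}{e-1}$~\cite{CCPV11,NW}. It is
natural to ask whether a strategyproof mechanism can match this ratio, and what can be done
for more than two players.

\bigskip\noindent\textbf{Our Results:}
Our main result is a polynomial-time strategyproof mechanism for two players whose ratio is
arbitrarily close to
\[
 \frac{1}{1-e^{-31/32}}<1.612
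\]
(Theorem~\ref{thm:two}). Like the mechanism of~\cite{BBLO}, it is exactly strategyproof in
expectation and fills every demand. The proof has two parts. A Helly-type lemma reduces the
design of the whole mechanism to serving just \emph{two} bid profiles with nested
allocations. We then solve this two-profile problem at almost no loss relative to $1-1/e$.

Some loss is unavoidable. There is a constant $c>0$ such that no strategyproof two-player
mechanism with polynomially many queries guarantees a $1-1/e-c$ fraction of the optimum
(Theorem~\ref{thm:lower}). Neither incentives nor computation alone cause this, since with
unlimited time we achieve ratio $4/3$.

For any fixed number $k$ of players, we obtain ratio
$\frac{2k}{k+1}\cdot\frac{e}{e-1}+\varepsilon$ in polynomial time, again filling every demand
(Theorem~\ref{thm:many}). For small $\varepsilon$ this is below $3.17$ for all $k$. If the
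mechanism may leave demands unfilled, we obtain ratio $3+2\sqrt2$ in time polynomial in $k$ as
well (Theorem~\ref{thm:partial}). These results address two questions raised
in~\cite{BBLO}: whether a constant ratio is possible for $k>2$ in the general model, and
whether the trivial ratio $k$ can be improved when demands need not be filled.

\bigskip\noindent\textbf{Related Work:}
The algorithmic study of influence maximization goes back to Kempe, Kleinberg and
Tardos~\cite{KKT}. To our knowledge, the guarantees of~\cite{BBLO} were the best known for the
mechanism design problem. That paper also obtains ratio $\frac{e}{e-1}$ for $k\ge3$ under two
indifference assumptions, which together force the players to be symmetric. We make neither
assumption. Dughmi and Ghosh~\cite{DG} study underreporting in assignment problems without
money. Dughmi and Vondr\'ak~\cite{DV} separate truthful-in-expectation mechanisms from
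algorithms in the value oracle model, for auctions in which entire submodular valuations are
private. Here each player holds one private integer. Fujii~\cite{Fujii} bounds the loss in
submodular welfare when each player's action depends only on its own type. Our two-profile
problem has a similar flavour, with added requirements of nesting and efficiency.

Several of our tools are borrowed. The certificates of Section~\ref{sec:cert} are a local form
of the relaxation $f^*$, which Calinescu et al.~\cite{CCPV07} analysed with Poisson clocks and
a differential inequality. Buchbinder, Naor and Wajc~\cite{BNW} made that analysis algorithmic
by searching for violated constraints, and Lemma~\ref{lem:cert} follows the same plan. The
hidden set in our lower bound is a standard device~\cite{NW,MSV}; our contribution there is
the way it is combined with incentives. Averaging the maximizers of random linear objectives,
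as we do in Section~\ref{sec:many}, is familiar from the Steiner point of a convex body.
Section~\ref{sec:partial} adapts the simulated greedy method for secretary problems of Ma, Tang
and Wang~\cite{MTW}, which builds on~\cite{DP,KP}.

\section{Preliminaries}

We use the model of~\cite{BBLO}. There are $k$ players and a ground set $U$ of $n$ elements.
An allocation gives a set $S_i\subseteq U$ to each player $i$. As in the main theorem
of~\cite{BBLO}, these sets may overlap. We identify an allocation with a subset $S$ of
$E=U\times[k]$. Player $i$ has payoff $f_i(S)\ge0$, and the welfare is $f=\sum_if_i$, with
$f(\emptyset)=0$. We assume:
\begin{enumerate}
\item $f$ is non-decreasing and submodular on $2^E$;\footnote{The displayed definition
in~\cite{BBLO} varies one player's set at a time. Submodularity on $2^E$ is the form used in
their reduction to a partition matroid, on which their approximation guarantee rests.}
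\item $f_i$ is non-decreasing in $S_i$;
\item $f_i$ is non-increasing in $S_j$ for $j\ne i$ (\emph{adverse competition}).
\end{enumerate}
In particular, a player who receives nothing has payoff $0$. The payoffs are available through
exact value oracles. We write $f(T\mid S)=f(S\cup T)-f(S)$.

Player $i$ bids $b_i\in\{0,\dots,n\}$ and cannot afford to bid more than its true budget.
Except in Section~\ref{sec:partial}, our mechanisms meet the \emph{demand satisfaction}
condition $|S_i|=b_i$. Let $\OPT(\bb)$ be the largest welfare of such an allocation. A
randomized mechanism is \emph{strategyproof} if each player's expected payoff is non-decreasing
in its own bid, for all bids of the others. It has ratio $r$ if its expected welfare is always
at least $\OPT(\bb)/r$. Throughout,
\[
 \rho=1-e^{-1}=0.6321\ldots,\qquad \gamma=1-e^{-31/32}=0.6204\ldots.
\]

A \emph{schedule} $L$ consists of one ordering of $U$ for each player. The allocation $L(\bb)$
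gives player $i$ the first $b_i$ elements of its ordering. Thus
\begin{equation}\label{eq:schedule}
\text{raising $b_i$ does not decrease $f_i(L(\bb))$ or $f(L(\bb))$, and does not increase
$f_j(L(\bb))$ for $j\ne i$.}
\end{equation}
A \emph{library} is a finite nonempty set of schedules. With two players, we call them $A$ and
$B$ and write their bids as $(a,b)$.

\section{A Lower Bound for Two Players}

We first show that the ratio $\frac e{e-1}$ is out of reach.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that no strategyproof two-player mechanism making
$\mathrm{poly}(n)$ value queries has expected welfare at least $(\rho-c)\OPT$ on all instances.
This holds even if the mechanism may allocate fewer elements than were demanded.
\end{theorem}

We construct two bid profiles at which there is essentially one efficient way to reach
$\rho\cdot\OPT$. At each of them, this way gives a large payoff to the smaller bidder. When
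both players bid high, there is not enough welfare to preserve both payoffs.

\begin{proof}
\emph{A hidden set.} Let $m\to\infty$, and put $K=90m$, $h=\lceil\sqrt K\rceil$ and
$\theta=1-1/K$. Let $V$ be a set of $K^4$ points. Define $\psi(i)=\theta^i$ for $i\le h$, and
$\psi(i)=\theta^h(1-(i-h)/K)$ for $h\le i\le K$. For $O\subseteq V$ of size $K$ and
$T\subseteq V$, let
\[
 \varphi_0(T)=\min\{1-\theta^{|T|},\,1-\theta^{K^2}\},\qquad
 \varphi_O(T)=\min\{1-\psi(|T\cap O|)\theta^{|T\setminus O|},\,1-\theta^{K^2}\}.
\]
The function $\psi$ is nonnegative, decreasing and convex, so $\varphi_0$ and $\varphi_O$ are
non-decreasing and submodular. Also $\varphi_O(O)=1-o(1)$. Since $\psi(i)\le\theta^i$, the two
functions agree at $T$ unless $|T|<K^2$ and $|T\cap O|>h$. For fixed $T$ and uniformly random
$O$, this gives
\begin{equation}\label{eq:hidden}
 \Pr[\varphi_O(T)\ne\varphi_0(T)]\le\binom{K^2}{h}K^{-3h}\le K^{-h}.
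\end{equation}

\emph{The instances.} Let $U=\{\text{strong},\text{weak}\}\times V^{20}$, so that $n$ is
polynomial in $K$. An allocated element sends an initial segment of its twenty points to
market~1 and the rest to market~2, as follows.
\begin{center}
\begin{tabular}{c|c|c|c|c}
Class & Recipient & Element & Market 1 & Market 2\\\hline
$C_1$ & $A$ & strong & 15 & 5\\
$C_2$ & $B$ & strong & 5 & 15\\
$C_3$ & $A$ & weak & 14 & 6\\
$C_4$ & $B$ & weak & 6 & 14
\end{tabular}
\end{center}
For an allocation $S=C_1\cup\dots\cup C_4$, let $T_j$ be the set of points sent to market $j$.
Given $\varphi=\varphi_0$ or $\varphi=\varphi_O$, put $f(S)=\varphi(T_1)+\varphi(T_2)$. This
function is non-decreasing and submodular. Credit class $C_j$ with
$f(C_j\mid C_1\cup\dots\cup C_{j-1})$, and let each player's payoff be the credit of its two
classes. By submodularity, giving an element to one player cannot raise the other's payoff.
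Since $f$ is non-decreasing, it cannot lower the recipient's payoff either. So these are valid
instances.

Consider the profiles $P=(4m,5m)$ and $Q=(5m,4m)$. If the smaller bidder receives strong
elements and the larger receives weak ones, exactly $K$ points are sent to each market. We can
arrange that $T_1=T_2=O$, so under $\varphi_O$ both optima are $2-o(1)$.

Suppose a mechanism guarantees $(\rho-c)\OPT$ with polynomially many queries. Run it on
$\varphi_0$, and count its output as one more query. By \eqref{eq:hidden} and a union bound,
with probability $1-o(1)$ all answers would be the same for a random $\varphi_O$. Welfare is at
most $2$, so on the instance $\varphi_0$ the mechanism has expected welfare at least
$2(\rho-c)-o(1)$ at both $P$ and $Q$.

\emph{The incentive conflict.} If the theorem failed for every $c>0$, there would thus be a
sequence of strategyproof rules for the instances $\varphi_0$, with $m\to\infty$, whose expected
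welfare at $P$ and $Q$ is at least $2\rho-o(1)$. Consider the output at $P$, and put
$x_j=|T_j|/K$. Then $x_1+x_2\le2$ and $f=2-e^{-x_1}-e^{-x_2}+o(1)$. On this triangle,
$2-e^{-x_1}-e^{-x_2}$ attains its maximum $2\rho$ only at $(1,1)$. Hence $(x_1,x_2)\to(1,1)$ in
probability. The remaining limits are also in probability.

At most $2K$ points are sent, counted with multiplicity, so only $o(K)$ of them are repeats
within a market. The table gives
\[
 |T_1|\le15|C_1|+14(4m-|C_1|)+5|C_2|+6(5m-|C_2|)=K-(4m-|C_1|)-|C_2|.
\]
Therefore $|C_1|=4m-o(m)$ and $|C_2|=o(m)$, and
\[
 f_A\ge f(C_1)\longrightarrow\omega:=2-e^{-2/3}-e^{-2/9}>0.685.
\]
At $Q$, the same argument for market~2 gives $|C_2|=4m-o(m)$ and $|C_1|=o(m)$, so
$f_B\ge f(C_2)-f(C_1)\to\omega$.

By strategyproofness, each player has expected payoff at least $\omega-o(1)$ at $(5m,5m)$. But
at most $200m$ points are sent at that profile, so by concavity the welfare is at most
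$2(1-e^{-10/9})+o(1)$. Since $1-e^{-10/9}<0.671$, this is a contradiction.
\end{proof}

\section{An Improved Strategyproof Mechanism for Two Players}

\begin{theorem}\label{thm:two}
For every $\varepsilon\in(0,\frac12)$ there is a strategyproof two-player mechanism that
satisfies all demands, runs in time $\mathrm{poly}(n,1/\varepsilon)$, and has expected welfare at
least $(\gamma-\varepsilon)\OPT$.
\end{theorem}

The mechanism builds a library without looking at the bids. It then draws a schedule from a
distribution that does depend on the bids. Section~\ref{sec:select} shows that suitable
distributions exist as soon as the library can serve any two profiles at once.
Sections~\ref{sec:cert} and~\ref{sec:pair} solve the two-profile problem fractionally, and
Section~\ref{sec:library} rounds the solutions to form the library.

If one player bids $0$, we give the other a prefix of a fixed greedy ordering. This is monotone
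in the latter's bid and obtains $\rho\cdot\OPT$~\cite{NWF}. Bidding $0$ yields payoff $0$, so
it is never a profitable deviation. We may therefore restrict attention to profiles in $[n]^2$.
We may also assume $f\not\equiv0$, and scale so that $\max_{z\in E}f(\{z\})=1$. Then $f\le2n$,
and $\OPT(P)\ge1$ for all $P\in[n]^2$.

\subsection{The Allocation Rule}\label{sec:select}

Fix a library $\cL$ and a target function $\tau:[n]^2\to\R$ that is non-decreasing in both
coordinates. For a distribution $\sigma$ on $\cL$, write
$\sigma_i(P)=\E_{L\sim\sigma}f_i(L(P))$. Let
\[
 \Sigma_P=\{\sigma:\sigma_A(P)+\sigma_B(P)\ge\tau(P)\}
\]
be the polytope of distributions that meet the target at $P$.

\begin{lemma}\label{lem:helly}
Suppose $\Sigma_P\cap\Sigma_Q\ne\emptyset$ for all $P,Q\in[n]^2$. Then there are distributions
$\sigma^P\in\Sigma_P$ such that drawing $L\sim\sigma^P$ and returning $L(P)$ on bids $P$ is
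strategyproof. They can be computed in time polynomial in $n$ and $|\cL|$.
\end{lemma}

The proof extends the folklore fact that a compact convex set in the plane contains the centre
of its bounding box.

\begin{proof}
For $\{i,j\}=\{A,B\}$, define
\begin{align*}
 \ell_i(P)&=\max_{Q}\min_{\sigma\in\Sigma_Q}\sigma_i(P),&
 h_i(P)&=\min_{Q}\max_{\sigma\in\Sigma_Q}\sigma_i(P),\\
 \bar h_i(P)&=\max\{h_i(P),\,\tau(P)-\ell_j(P)\},&
 w_i(P)&=\tfrac12\bigl(\ell_i(P)+\bar h_i(P)\bigr).
\end{align*}
We will implement the payoffs $w=(w_A,w_B)$. By \eqref{eq:schedule}, the functions $\ell_i$,
$h_i$ and $-\ell_j$ are non-decreasing in the bid of $i$. Hence so is $w_i$. Moreover,
\[
 w_A+w_B=\tfrac12(\ell_A+\bar h_B)+\tfrac12(\ell_B+\bar h_A)\ge\tau.
\]
It remains to show that $w(P)$ lies in the polygon
$\mathcal K=\{(\sigma_A(P),\sigma_B(P)):\sigma\text{ a distribution on }\cL\}$. Fix $P$ and omit
it from the notation.

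Pairwise intersection gives $\ell_i\le h_i$. By convexity, $\sigma_i$ takes every value in
$[\ell_i,h_i]$ on every $\Sigma_Q$. We claim that whenever one condition is chosen from each of
the pairs
\[
 \{\,z_A\le\ell_A,\quad z_A\ge\bar h_A\,\}
 \qquad\text{and}\qquad
 \{\,z_B\ge\ell_B,\quad z_B\le\bar h_B\,\},
\]
some $z\in\mathcal K$ satisfies both. Indeed, the chosen condition on $z_B$ holds throughout
some $\Sigma_Q$: take a profile $Q$ attaining the outer extremum in the definition of $\ell_B$
or of $h_B$. On this $\Sigma_Q$, the function $\sigma_A$ takes both values $\ell_A$ and $h_A$.
This proves the claim unless the first condition is $z_A\ge\tau-\ell_B$. In that case, choose
$\sigma\in\Sigma_P$ with $\sigma_B=\ell_B$. It has $\sigma_A\ge\tau-\ell_B$ and satisfies both
conditions on $z_B$. The claim holds equally with the players exchanged.

Put $\Delta_i=(\bar h_i-\ell_i)/2$, and fix signs $s_A,s_B\in\{-1,1\}$. The claim provides
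$z,z'\in\mathcal K$ with
\begin{align*}
 s_A(z_A-w_A)&\ge\Delta_A,& s_B(z_B-w_B)&\ge-\Delta_B,\\
 s_A(z'_A-w_A)&\ge-\Delta_A,& s_B(z'_B-w_B)&\ge\Delta_B.
\end{align*}
Their midpoint lies in the closed quadrant at $w$ with signs $(s_A,s_B)$. So $\mathcal K$ meets
all four closed quadrants at $w$, and no line strictly separates it from $w$. Hence
$w\in\mathcal K$. The values $\ell_i,h_i$, and a distribution realizing $w$, are found by linear
programming.
\end{proof}

\subsection{Constructing Certificates}\label{sec:cert}

For $x\in\R_{\ge0}^E$, let $\mathcal R(x)$ contain each $z\in E$ independently with probability
$1-e^{-x_z}$, and put $F(x)=\E f(\mathcal R(x))$. Then
$\partial_zF(x)=\E f(\{z\}\mid\mathcal R(x))$. This derivative lies in $[0,1]$ and is
non-increasing in $x$. By submodularity and monotonicity, every allocation $O$ satisfies
\begin{equation}\label{eq:opt}
 F(x)+\mathbf 1_O\cdot\nabla F(x)\ge f(O)\qquad\text{for all }x\ge0.
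\end{equation}
We cannot find optimal allocations, but we can find vectors that satisfy \eqref{eq:opt}
wherever we need it.

Write $x=x^A+x^B$, where $x^i$ is supported on the coordinates of player $i$. For $P=(a,b)$,
let $\Pi_P=\{x\ge0:\|x^A\|_1=a,\ \|x^B\|_1=b\}$. A \emph{family of certificates} consists of a
vector $D_P\in\Pi_P$ and a number $G_P\in[0,2n]$ for each $P\in[n]^2$, such that
\begin{equation}\label{eq:cert}
 F(x)+D_P\cdot\nabla F(x)\ge G_P
\end{equation}
for all profiles $P,Q$ and all points
\[
 x=x_{PQ}(t):=t_1D_P^A+t_2D_P^B+t_3D_Q^A+t_4D_Q^B,\qquad t\in[0,1]^4.
\]

\begin{lemma}\label{lem:cert}
Let $1/\delta\ge10$ be an integer. In time $\mathrm{poly}(n,1/\delta)$ and with probability at
least $1-\delta$, one can compute a family of certificates with $G_P\ge\OPT(P)-5\delta$ for all
$P$.
\end{lemma}

\begin{proof}
We use perceptron updates. Each profile $P$ holds a guess $g_P$, initially $2n$, and a vector
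$D_P\in\Pi_P$, initially arbitrary. A \emph{round} tests all $P,Q$ and all $t$ in the grid of
mesh $\delta/(4n)$ in $[0,1]^4$. A test estimates $F$ and $\nabla F$ at $x_{PQ}(t)$ by sample
means $\hat F\ge0$ and $\hat g\in[0,1]^E$. It \emph{fails} if
$\hat F+D_P\cdot\hat g<g_P-2\delta$.

After a failure, replace $D_P$ by the Euclidean projection of $D_P+\frac{\delta}{2n}\hat g$ onto
$\Pi_P$ and start a new round. Once $P$ has had more than $8n^3/\delta^2$ failures with its
current guess, decrease $g_P$ by $\delta$. Stop when a whole round passes. No test of $P$ fails
if $g_P=0$, so there are polynomially many tests. By Hoeffding's inequality, polynomially many
samples ensure that, with probability at least $1-\delta$, in every test
\[
 \bigl|\hat F+D\cdot\hat g-F-D\cdot\nabla F\bigr|\le\delta\qquad\text{for all }D\in\Pi_P.
\]
Assume that this holds.

Let $O$ be optimal for $P$. If $g_P\le\OPT(P)$, then \eqref{eq:opt} shows that each failure has
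$(\mathbf 1_O-D_P)\cdot\hat g>\delta$. Since $\|\hat g\|_2^2\le2n$, the update decreases
$\|D_P-\mathbf 1_O\|_2^2$ by at least $\delta^2/(2n)$. The squared diameter of $\Pi_P$ is at
most $4n^2$, so such a guess is never decreased. Thus $g_P\ge\OPT(P)-\delta$ throughout.

At termination, the left side of \eqref{eq:cert} is at least $g_P-3\delta$ at all grid points.
Rounding an arbitrary $t$ up to the grid increases $F$ by at most $\delta$ and does not increase
$\nabla F$. Hence $G_P=g_P-4\delta$ has the required properties.
\end{proof}

\subsection{Serving Two Profiles}\label{sec:pair}

Call $x$ and $y$ \emph{nested} if, for each player $i$, either $x^i\le y^i$ or $y^i\le x^i$
coordinatewise.

\begin{lemma}\label{lem:pair}
Given a family of certificates, profiles $P,Q$, and weights $\mu,\nu\ge0$ with $\mu+\nu=1$,
there are explicit nested vectors $x\in\Pi_P$ and $y\in\Pi_Q$ with
\[
 \mu F(x)+\nu F(y)\ge\gamma(\mu G_P+\nu G_Q).
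\]
\end{lemma}

\begin{proof}
Write $P=(a,b)$ and $Q=(a',b')$, and let $\Phi(t)=F(x_{PQ}(t))$. We will take $x=x_{PQ}(t)$ and
$y=x_{PQ}(t')$ for suitable $t,t'\in[0,1]^4$. The partial derivatives of $\Phi$ are nonnegative
and non-increasing in every coordinate. By \eqref{eq:cert},
\begin{equation}\label{eq:phi}
 \Phi+\partial_1\Phi+\partial_2\Phi\ge G_P,\qquad
 \Phi+\partial_3\Phi+\partial_4\Phi\ge G_Q
\end{equation}
on $[0,1]^4$. We repeatedly use the elementary implication
\begin{equation}\label{eq:ode}
 g+g'\ge\eta\text{ on }[0,s]
 \quad\Longrightarrow\quad
 g(s)\ge e^{-s}g(0)+(1-e^{-s})\eta.
\end{equation}
For example, $\Phi(p,p,0,0)\ge(1-e^{-p})G_P$.

\emph{Splitting the certificates between the players.}
Fix a base point $t^0=(p,p,0,0)$. Put $\Phi_0=\Phi(t^0)$ and $\Psi=\Phi-\Phi_0$. Let
$\eta_j\ge0$ be the minimum of $\Psi+\partial_j\Psi$ over the points $t\ge t^0$ of the cube, and
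let $t^j$ be a minimizer. At the coordinatewise maximum $t^1\vee t^2$, the value of $\Psi$ is at
most $\Psi(t^1)+\Psi(t^2)$, and the derivatives are no larger than at $t^1$ or $t^2$. So
\eqref{eq:phi} gives $\eta_1+\eta_2\ge G_P-\Phi_0$, and likewise $\eta_3+\eta_4\ge G_Q-\Phi_0$.
Decrease these numbers until
\[
 \eta_1+\eta_2=G_P-\Phi_0,\qquad \eta_3+\eta_4=G_Q-\Phi_0,
\]
keeping both members of a pair nonnegative if their sum is. Now let $J$ be a singleton,
$\{1,2\}$ or $\{3,4\}$. At all points $t\ge t^0$ we have
$\Psi+\sum_{j\in J}\partial_j\Psi\ge\sum_{j\in J}\eta_j$. Thus \eqref{eq:ode} applies to $\Psi$,
with $\eta=\sum_{j\in J}\eta_j$, when the coordinates in $J$ are raised together.

\medskip
\emph{Case 1: the profiles are comparable.}
Say $\alpha=a/a'\le1$ and $\beta=b/b'\le1$. Choose $p\in[0,1]$ with $1-e^{p-1}=\nu\rho$, and set
\[
 t=(p,\,p,\,\alpha(1-p),\,\beta(1-p)),\qquad t'=(p,\,p,\,1-\alpha p,\,1-\beta p).
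\]
Then $x\in\Pi_P$, $y\in\Pi_Q$ and $x\le y$. To go from $t^0$ to $(p,p,s_3,s_4)$, first raise the
larger of the last two coordinates by $|s_3-s_4|$, and then raise both together. This gives
\[
 \Psi(p,p,s_3,s_4)\ge(1-e^{-s_3})\eta_3+(1-e^{-s_4})\eta_4.
\]
Hence $\mu\Psi(t)+\nu\Psi(t')\ge\kappa(\alpha)\eta_3+\kappa(\beta)\eta_4$, where
$\kappa(z)=\mu(1-e^{-z(1-p)})+\nu(1-e^{zp-1})$. The function $\kappa$ is concave, and
$\kappa(0)=\kappa(1)=\nu\rho$. It follows that
$\mu\Psi(t)+\nu\Psi(t')\ge\nu\rho(G_Q-\Phi_0)$ when $G_Q\ge\Phi_0$. Otherwise the same
inequality holds because $\Psi\ge0$. Therefore
\[
 \mu\Phi(t)+\nu\Phi(t')\ge e^{p-1}(1-e^{-p})G_P+\nu\rho G_Q=\rho(\mu G_P+\nu G_Q).
\]

\medskip
\emph{Case 2: the profiles are incomparable.}
Exchange the profiles and their weights if necessary, so that $G_P\le G_Q$. Then exchange the
players if necessary, so that $a<a'$ and $b>b'$. Put
\[
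 u=1-a/a',\qquad v=1-b'/b,\qquad d=u+v-uv\in(0,1].
\]
Let $\Lambda(\xi,\zeta)=-\ln(\nu e^{-\xi}+\mu e^{-\zeta})$. Its two partial derivatives are
nonnegative and sum to $1$. Define
\begin{align*}
 r&=\Lambda(u,v)-\Lambda(u,0)\in[0,v],& p&=(1-v)\bigl(u-s+(1-u)r\bigr)/d,\\
 s&=\Lambda(u,v)-\Lambda(0,v)\in[0,u],& q&=(1-u)\bigl(v-r+(1-v)s\bigr)/d.
\end{align*}
The numbers $p,q$ are nonnegative, and they solve $q=(1-u)(1-p-r)$ and $p=(1-v)(1-q-s)$.
Equivalently,
\[
 (p+r)a+qa'=a,\qquad pb+(q+s)b'=b'.
\]
Consequently
\[
 t=(p+r,\ p+v,\ q,\ q+s),\qquad t'=(p+r,\ p,\ q+u,\ q+s)
\]
give nested vectors $x\in\Pi_P$ and $y\in\Pi_Q$. The four equations expressing these memberships
also show that $t,t'\in[0,1]^4$.

Starting from $t^0$, raise coordinate $4$ by $s$, then coordinate $2$ by $v-r$, then coordinates
$1$ and $2$ by $r$. By \eqref{eq:ode}, the resulting value of $\Psi$ is at least
\[
 (1-e^{-r})\eta_1+(1-e^{-v})\eta_2+e^{-v}(1-e^{-s})\eta_4.
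\]
Starting again from $t^0$, raise coordinate $1$ by $r$, then coordinate $3$ by $u-s$, then
coordinates $3$ and $4$ by $s$. The resulting value is at least
\[
 e^{-u}(1-e^{-r})\eta_1+(1-e^{-u})\eta_3+(1-e^{-s})\eta_4.
\]
We chose $r$ and $s$ so that
\[
 (1-e^{-r})(\mu+\nu e^{-u})=\mu(1-e^{-v}),\qquad
 (1-e^{-s})(\nu+\mu e^{-v})=\nu(1-e^{-u}).
\]
So in the $(\mu,\nu)$-average of the two bounds, $\eta_1$ and $\eta_2$ have equal coefficients,
as do $\eta_3$ and $\eta_4$. The weighted average of $\Phi$ at the two points reached is
therefore at least
\[
 e^{-\Lambda(u,v)}\Phi_0+\mu(1-e^{-v})G_P+\nu(1-e^{-u})G_Q.
\]
Raising coordinates $3$ and $4$ by a further $q$ takes these points to $t$ and $t'$. Using
\eqref{eq:phi}, \eqref{eq:ode} and $\Phi_0\ge(1-e^{-p})G_P$, we obtain
\begin{equation}\label{eq:final}
 \mu\Phi(t)+\nu\Phi(t')\ge
 \bigl(1-e^{-p-q-\Lambda(u,v)}\bigr)G_P+\bigl(1-e^{-q-\Lambda(u,0)}\bigr)(G_Q-G_P).
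\end{equation}
It suffices to show that the two coefficients are at least $\gamma$ and $\gamma\nu$.

For the first, the definitions give $d(p+q)=(1-u)v(1-r)+(1-v)u(1-s)$. Hoeffding's lemma for a
two-valued random variable gives $\Lambda(\xi,\zeta)\ge\nu\xi+\mu\zeta-(\xi-\zeta)^2/8$. Hence
\begin{align*}
 d\bigl(p+q+\Lambda(u,v)\bigr)
 &=uv\,\Lambda(u,v)+(1-u)v\bigl(1+\Lambda(u,0)\bigr)+(1-v)u\bigl(1+\Lambda(0,v)\bigr)\\
 &\ge d-\frac{uv}{8}\bigl((u-v)^2+u(1-u)+v(1-v)\bigr)\\
 &=d-\frac{uv(d-uv)}8\ \ge\ d-\frac{d^2}{32}\ \ge\ \frac{31}{32}\,d.
\end{align*}
So the first coefficient in \eqref{eq:final} is at least $\gamma$.

For the second, let $\tilde\nu=\partial_1\Lambda(u,0)$. The derivative $\partial_1\Lambda$ is
non-increasing in its first argument and non-decreasing in its second. Thus
\[
 v-r=\int_0^v\partial_1\Lambda(u,\zeta)\,d\zeta\ge\tilde\nu v,\qquad
 s=\int_0^u\partial_1\Lambda(\xi,v)\,d\xi\ge\tilde\nu u.
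\]
It follows that $q\ge(1-u)\tilde\nu\ge\Lambda(1,0)-\Lambda(u,0)$. The second coefficient is
therefore at least $1-e^{-\Lambda(1,0)}=\rho\nu\ge\gamma\nu$.
\end{proof}

\subsection{Constructing the Library}\label{sec:library}

\begin{lemma}\label{lem:round}
Given nested $x\in\Pi_P$ and $y\in\Pi_Q$, one can sample a schedule $L$ with
$\E f(L(P))\ge F(x)$ and $\E f(L(Q))\ge F(y)$.
\end{lemma}

\begin{proof}
Fix a player $i$. Say $x^i\le y^i$, and let $m\le m'$ be their total masses. Draw $m$ elements
independently from $x^i/m$. If $m'>m$, follow them by $m'-m$ independent draws from
$(y^i-x^i)/(m'-m)$. Delete repetitions and append the unused elements of $U$. The first $m$
entries of this ordering contain the first $m$ draws, and its first $m'$ entries contain all the
draws.

If one draw is replaced by $j$ independent draws from the same distribution, the expected
welfare of the drawn set is concave in $j$, by submodularity. By Jensen's inequality, making $j$
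Poisson with mean $1$ cannot increase it. Doing this for all draws belonging to $P$ produces
$\mathcal R(x)$, and doing it for those belonging to $Q$ produces $\mathcal R(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $\delta=1/\lceil10/\varepsilon\rceil$. The mechanism proceeds as follows.
\begin{enumerate}
\item Run Lemma~\ref{lem:cert}, and set $\tau(P)=\gamma\min_{Q\ge P}G_Q-2\delta$.
\item For all $P,Q$ and all multiples $\mu\in[0,1]$ of $\delta/(4n)$, sample polynomially many
schedules using Lemmas~\ref{lem:pair} and~\ref{lem:round}. Collect them in a library $\cL$.
\item Test the hypothesis of Lemma~\ref{lem:helly} by linear programming. If it holds, apply the
rule of that lemma to the bids. Otherwise use one fixed schedule.
\end{enumerate}
The function $\tau$ is non-decreasing. The library, the targets and the result of the test do
not depend on the bids. So the mechanism is strategyproof for every outcome of the first two
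steps, whatever sampling errors occur.

Suppose the first step succeeds. Since $0\le f\le2n$, each sample for $(P,Q,\mu)$ satisfies
\[
 \mu\bigl(f(L(P))-\gamma G_P\bigr)+(1-\mu)\bigl(f(L(Q))-\gamma G_Q\bigr)\ge-\delta
\]
with probability at least $\delta/(2n+\delta)$. Computing the sampling probabilities to
polynomially many bits loses at most half of this. So with probability at least $1-\delta$, the
library contains such a schedule for every triple considered.

The left side is $4n$-Lipschitz in $\mu$. Hence for \emph{every} $\mu\in[0,1]$, some $L\in\cL$
makes it at least $-2\delta$. By the minimax theorem, one distribution on $\cL$ makes both
bracketed terms at least $-2\delta$ in expectation. This distribution lies in
$\Sigma_P\cap\Sigma_Q$, so the test succeeds.

Finally, $\OPT$ is non-decreasing and at least $1$, so $\tau(P)\ge(\gamma-7\delta)\OPT(P)$. The
expected welfare is at least $(1-2\delta)(\gamma-7\delta)\OPT(P)\ge(\gamma-\varepsilon)\OPT(P)$.
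\end{proof}

\section{A Constant-Factor Mechanism for Three or More Players}\label{sec:many}

Lemma~\ref{lem:helly} relies on planar geometry, so for more players we choose from the library
differently. The \emph{random weights rule} draws $\lambda_1,\dots,\lambda_k$ independently and
uniformly from $[0,1]$. It returns $L(\bb)$ for a schedule attaining
\[
 W(\lambda;\bb)=\max_{L\in\cL}\ \sum_{i}\lambda_if_i(L(\bb)).
\]

\begin{lemma}\label{lem:weights}
For every library $\cL$, the random weights rule is strategyproof, and its expected welfare is
at least $\frac{k+1}{2k}\max_{L\in\cL}f(L(\bb))$.
\end{lemma}

\begin{proof}
Fix $i$ and $\lambda_{-i}$. As a function of $\lambda_i$, $W$ is the upper envelope of finitely
many lines. Away from its breakpoints, its slope is player $i$'s payoff in the chosen
allocation. That player's expected payoff given $\lambda_{-i}$ is therefore
\[
 W(1,\lambda_{-i};\bb)-W(0,\lambda_{-i};\bb)
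 =\max_{L}\Bigl[f(L(\bb))-\sum_{j\ne i}(1-\lambda_j)f_j(L(\bb))\Bigr]
 -\max_L\sum_{j\ne i}\lambda_jf_j(L(\bb)).
\]
By \eqref{eq:schedule}, the first maximum is non-decreasing in $b_i$ and the second is
non-increasing. This proves strategyproofness.

Let $\lambda^*=\max_i\lambda_i$. For every $L\in\cL$, the chosen allocation has welfare at least
\[
 W(\lambda;\bb)/\lambda^*\ge\sum_i(\lambda_i/\lambda^*)f_i(L(\bb)).
\]
The ratio $\lambda_i/\lambda^*$ equals $1$ with probability $1/k$ and is otherwise uniform on
$[0,1]$. Its mean is $\frac{k+1}{2k}$.
\end{proof}

\begin{theorem}\label{thm:many}
For every $k$ and $\varepsilon\in(0,1)$ there is a strategyproof mechanism that satisfies all
demands and has ratio $\frac{2k}{k+1}\cdot\frac e{e-1}+\varepsilon$. Its expected running time is
$(2+\varepsilon^{-1}\log n)^{O(k)}\,\mathrm{poly}(n,k)$. With unlimited time, the ratio is
$\frac{2k}{k+1}$.
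\end{theorem}

\begin{proof}
For the last statement, apply Lemma~\ref{lem:weights} to the library of all schedules.

For the first, let $\delta=\varepsilon/4$. Let $\Gamma$ consist of $0$ and the numbers
$\lceil(1+\delta)^j\rceil$ with $1\le(1+\delta)^j\le n$. Calinescu et al.~\cite{CCPV11} give a
randomized polynomial-time algorithm that maximizes a non-decreasing submodular function over a
matroid to within a factor $\rho$ in expectation. Run it for each budget vector
$\mathbf c\in\Gamma^k$, and add to $\cL$ a schedule that lists each player's resulting set
first. This library does not depend on the bids.

Given $\bb$, choose $\mathbf c\in\Gamma^k$ with $b_i/(1+\delta)\le c_i\le b_i$ for all $i$. Take
an optimal allocation for $\bb$ and keep $c_i$ random elements of each player's set. In a fixed
ordering of that allocation, each retained element contributes at least its original marginal
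value. Hence $\OPT(\mathbf c)\ge\OPT(\bb)/(1+\delta)$, and
$\E\max_Lf(L(\bb))\ge\rho\,\OPT(\bb)/(1+\delta)$. Lemma~\ref{lem:weights} gives the ratio.

To implement the rule exactly, identify schedules with equal payoff vectors at $\bb$, and reveal
bits of $\lambda$ until all comparisons are determined. After $t$ bits per coordinate, a given
comparison is undetermined with probability at most $2k2^{-t}$. The expected number of bits per
coordinate is thus $O(\log(2k|\cL|))$.
\end{proof}

\section{Partial Allocations}\label{sec:partial}

We now require only that $|S_i|\le b_i$. This lets the mechanism learn from some players' bids
while giving those players nothing.

\begin{theorem}\label{thm:partial}
Without demand satisfaction, there is a mechanism with ratio $3+2\sqrt2$ that runs in time
$\mathrm{poly}(n,k)$ and is strategyproof for every outcome of its random choices.
\end{theorem}

\begin{proof}
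Mark each player independently with probability $\pi=\sqrt2-1$. For $i=1,\dots,k$, let $M_i$ be
the union of the sets $T_j$ over marked players $j<i$. Form $T_i\subseteq U\times\{i\}$ by $b_i$
greedy steps for the function $f(\,\cdot\mid M_i)$, breaking ties in a fixed order. An unmarked
player receives $T_i$, and a marked player receives nothing.

A marked player has payoff $0$ whatever it bids. An unmarked player who raises its bid enlarges
its own set and changes no other set. So the mechanism is strategyproof.

Let $C_i=\bigcup_{j<i}T_j$ and $C=C_{k+1}$, and let $S$ be the output. The mark of player $i$ is
independent of $(M_i,C_i,T_i)$. By submodularity and monotonicity,
\begin{align*}
 \E f(S)&\ge(1-\pi)\sum_i\E f(T_i\mid C_i)=(1-\pi)\E f(C),\\
 \E f(C)&\ge\E f(M_{k+1})=\pi\sum_i\E f(T_i\mid M_i).
\end{align*}
For $z\in U\times\{i\}$, each of the $b_i$ greedy increments of player $i$ is at least
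$f(\{z\}\mid C)$. Summing over an optimal allocation gives
$\OPT(\bb)\le f(C)+\sum_if(T_i\mid M_i)$. Therefore
\[
 \OPT(\bb)\le\Bigl(1+\frac1\pi\Bigr)\E f(C)\le\frac{1+\pi}{\pi(1-\pi)}\,\E f(S)
 =(3+2\sqrt2)\,\E f(S).\qedhere
\]
\end{proof}

\section{Conclusions}

The best ratio of a polynomial-time strategyproof mechanism for two players, in the value oracle
model, is strictly greater than $\frac e{e-1}=1.5819\ldots$ and less than $1.612$. We have not
determined it exactly, and we have not tried to optimize the constant in
Theorem~\ref{thm:lower}.

For more players, a constant ratio needs no indifference assumptions. With demand satisfaction,
our mechanism takes polynomial time for fixed $k$, and more generally for
$k=O(\log n/\log\log n)$. Whether a constant ratio, demand satisfaction and time polynomial in
$k$ can be achieved together remains open. We have also not treated the variant in which the
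players' seed sets must be disjoint.

\end{document}
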